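# A short proof of de Finetti's theorem on the CAR algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale and Fidaleo proved that the permutation-invariant states of the CAR algebra over an infinite set form a Choquet simplex whose extreme points are the Araki–Moriya product states. We prove this by one computation: replace each factor of a monomial by its average over $N$ sites. Averages of creation and annihilation operators tend to zero in norm, and the distribution of the average occupation number gives the mixing measure. The proof uses no ergodic theory and no earlier de Finetti theorem, classical or quantum. It is the same for countable and uncountable index sets.

## 1. The theorem

Let $J$ be an infinite set, whose elements we call sites. The algebra $\mathrm{CAR}(J)$ is the universal unital C\*-algebra with generators $a(j)$, $j\in J$, and relations

$$
a^*(i)a(j)+a(j)a^*(i)=\delta_{ij}1,\qquad a(i)a(j)+a(j)a(i)=0,
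$$

where $a^*(j)=a(j)^*$. Put $n(j)=a^*(j)a(j)$. These are commuting projections.

The group $\mathbb P_J$ of permutations moving finitely many sites acts by $\alpha_g(a(j))=a(g(j))$. A state is *symmetric* if it is invariant under every $\alpha_g$. It is *even* if it is invariant under the automorphism $a(j)\mapsto-a(j)$. We write $\mathcal S$ for the set of symmetric states, with the weak\* topology.

A *monomial* of length $k\ge0$ is a product

$$
w=x_1(j_1)\cdots x_k(j_k),\qquad x_r\in\{a,a^*,n\},\quad j_1,\dots,j_k\text{ distinct}.
$$

We call it *diagonal* if every letter $x_r$ is $n$. Monomials have norm at most $1$ and span a dense subspace. Indeed, any word in the generators and their adjoints can be grouped by site at the cost of a sign, and $1,a(j),a^*(j),n(j)$ span an algebra, a copy of $M_2(\mathbb C)$.

An even state of this one-site algebra vanishes on $a$ and $a^*$, so it is determined by its value $t\in[0,1]$ on $n$. The corresponding *product state* $\varphi_t$ of Araki and Moriya [1] is given on monomials by

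$$
\varphi_t(w)=\begin{cases}t^k&\text{if $w$ is diagonal of length $k$},\\ 0&\text{if $w$ is not diagonal}.\end{cases}\tag{1}
$$

For completeness, we recall why this state exists. Let $e_S$, for finite $S\subset J$, be the occupation basis of Fock space. For finite $F\subset J$, mix the vector states of the $e_S$, $S\subset F$, with weights $t^{|S|}(1-t)^{|F\setminus S|}$. The mixture satisfies (1) for monomials with sites in $F$, and $\varphi_t$ is its weak\* limit as $F\uparrow J$.

By (1) and density, $\varphi_t$ is symmetric and even, and $t\mapsto\varphi_t$ is continuous and injective.

**Theorem** (Crismale–Fidaleo [5]). *Let $J$ be any infinite set.*

**(a)** *For every $\varphi\in\mathcal S$ there is a unique Borel probability measure $\mu=\mu_\varphi$ on $[0,1]$ such that*

$$
\varphi(A)=\int_0^1\varphi_t(A)\,d\mu(t),\qquad A\in\mathrm{CAR}(J).
$$

*In particular, every symmetric state is even.*

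**(b)** *The map $\mu\mapsto\int\varphi_t\,d\mu(t)$ is an affine homeomorphism from $\mathrm{Prob}[0,1]$ onto $\mathcal S$. The extreme points of $\mathcal S$ are exactly the product states $\varphi_t$, and they form a closed set.*

**(c)** *$\mathcal S$ is a Choquet simplex: each $\varphi\in\mathcal S$ is the barycentre of a unique maximal Radon probability measure on $\mathcal S$. This measure is the image of $\mu_\varphi$ under $t\mapsto\varphi_t$, so it is supported on the extreme points.*

**(d)** *A symmetric state is extreme if and only if it is strongly clustering, if and only if it is weakly clustering.*

The definitions used in (c) and (d) are recalled in Section 4. In the numbering of the arXiv version of [5], the statement contains Theorems 4.1(i), 4.1(iii), 5.3, 5.5 and 6.1, Proposition 5.6, and the decomposition for uncountable $J$ in Section 6. The identification of the factor types of the $\varphi_t$ is independent of this theorem, and we do not revisit it.

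## 2. Earlier proofs and what is new

We know of two approaches in the literature.

**Ergodic theory.** The proof in [5] adapts Størmer's proof for tensor products [13]. It establishes a mean ergodic theorem for $\mathbb P_J$ and applies it in the GNS representation to prove evenness and $\mathbb P_J$-abelianness. It then uses the theory of $G$-abelian systems to show that extreme states cluster, and an induction to show that clustering states are products. The integral representation comes from Choquet theory, and uncountable $J$ is treated separately.

Crismale, Rossi and Zurlo [6] extend this scheme to quasi-local algebras and graded tensor products. Crismale, Del Vecchio and Rossi [4] adapt it to spreadable states. For related and more general theorems, see [3, 7, 8, 10].

**Reduction to spin systems.** Krumnow, Zimborás and Eisert [11] prove a quantitative theorem for finitely many sites, with several modes per site, for states that are assumed even. They use averaging and Cauchy–Schwarz to bound the terms that are odd at some site. They then apply the Jordan–Wigner transformation and invoke the finite quantum de Finetti theorem for spins. They note that, with one mode per site, the approximating states are diagonal.

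**This paper.** Our contribution is the proof. We average all the letters of a monomial at once. A single estimate then both removes the non-diagonal monomials and produces the mixing measure. This reverses the order of [5]: the integral formula comes first, and evenness, the extreme points, the simplex property and clustering are read off from it. In contrast to [11], evenness is not assumed and no other de Finetti theorem is invoked.

Beyond basic properties of the C\*-norm, the proof of (a) uses three facts:

- a self-adjoint element has a probability distribution in any state;
- $\mathrm{Prob}[0,1]$ is compact and metrizable in the weak topology;
- polynomials are dense in $C[0,1]$.

The ingredients have precedents. The bound (3) below is a case of the standard identity $\|a(f)\|=\|f\|$ [2, Section 5.2]. Averaging is used to suppress odd elements in [2, Example 5.2.21] and in [5, 11]. Products of site averages are a standard tool of mean-field theory [12]. Taking moments of the empirical mean is a classical route to de Finetti's theorem for coin tosses; see Kirsch [9]. Our proof shows that the fermionic theorem needs only that argument and one more identity.

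The argument uses the fact that there is one mode per site, as in [5]. We make no claim about the more general algebras of [6, 7, 8, 11].

## 3. Proof of the representation (a)

Choose a sequence of distinct sites and call them $1,2,3,\dots$. For a letter $x\in\{a,a^*,n\}$ and $N\geq1$, put

$$
x[N]=\frac1N\sum_{i=1}^N x(i).
$$

Then $\|x[N]\|\le1$.

Let $\varphi\in\mathcal S$, and let $w=x_1(j_1)\cdots x_k(j_k)$ be any monomial, with sites anywhere in $J$. The product $x_1[N]\cdots x_k[N]$ is the average of the $N^k$ contractions $x_1(i_1)\cdots x_k(i_k)$ with $1\le i_r\le N$. Those with distinct indices are images of $w$ under $\mathbb P_J$, so they have expectation $\varphi(w)$. The others make up a fraction at most $\binom k2/N$ of the total. Hence

$$
\bigl|\varphi(w)-\varphi\bigl(x_1[N]\cdots x_k[N]\bigr)\bigr|\le \frac{k^2}{N}.\tag{2}
$$

The anticommutation relations give

$$
a[N]^*a[N]+a[N]a[N]^*=\frac1N\,1,\qquad\text{so}\qquad \|a^*[N]\|=\|a[N]\|\le\frac1{\sqrt N}.\tag{3}
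$$

Since $0\le n[N]\le1$, the distribution of $n[N]$ in the state $\varphi$ is a probability measure $\mu_N$ on $[0,1]$. Choose a subsequence along which $\mu_N$ converges weakly, say to $\mu$, and let $N\to\infty$ in (2) along it.

- If $w$ is not diagonal, one factor tends to zero in norm by (3). So $\varphi(w)=0$.
- If $w$ is diagonal, then $\varphi(w)=\lim\varphi(n[N]^k)=\lim\int t^k\,d\mu_N(t)=\int t^k\,d\mu(t)$.

In both cases $\varphi(w)=\int\varphi_t(w)\,d\mu(t)$, by (1). Linearity and density extend this to all of $\mathrm{CAR}(J)$.

Any representing measure has moments $\int t^k\,d\mu=\varphi(n(1)\cdots n(k))$, so it is unique by the Weierstrass theorem. Finally, $\varphi$ is even because every $\varphi_t$ is. ∎

## 4. Proof of (b), (c) and (d)

### Part (b)

The map $\mu\mapsto\int\varphi_t\,d\mu(t)$ is affine and takes values in $\mathcal S$. It is continuous because each function $t\mapsto\varphi_t(A)$ is continuous, and it is bijective by (a). Its domain is compact and its range is Hausdorff, so it is a homeomorphism.

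The extreme points of $\mathrm{Prob}[0,1]$ are the point masses. Therefore those of $\mathcal S$ are the states $\varphi_t$. They form a continuous image of $[0,1]$, hence a closed set. ∎

### Part (c)

This follows from (b), since $\mathrm{Prob}[0,1]$ is the standard example of a simplex with closed extreme boundary. Here is a direct verification.

A Radon probability measure $\nu$ on $\mathcal S$ has *barycentre* $\varphi$ if $\int\psi(A)\,d\nu(\psi)=\varphi(A)$ for all $A$. *Maximal* refers to the Choquet partial order, in which $\nu\prec\nu'$ means that $\int f\,d\nu\le\int f\,d\nu'$ for all continuous convex $f:\mathcal S\to\mathbb R$. Comparable measures have the same barycentre.

Let $\tilde\mu$ be the image of $\mu_\varphi$ under $t\mapsto\varphi_t$. It has barycentre $\varphi$, so it suffices to show that $\nu\prec\tilde\mu$ for every $\nu$ with barycentre $\varphi$. For continuous convex $f$, put

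$$
\tilde f(\psi)=\int_0^1 f(\varphi_t)\,d\mu_\psi(t).
$$

Jensen's inequality gives $f\le\tilde f$. Moreover, $\tilde f$ is a uniform limit of evaluations $\psi\mapsto\psi(A)$: approximate $t\mapsto f(\varphi_t)$ by polynomials and use $\int t^k\,d\mu_\psi=\psi(n(1)\cdots n(k))$. Hence

$$
\int f\,d\nu\le\int\tilde f\,d\nu=\tilde f(\varphi)=\int f\,d\tilde\mu .\qquad∎
$$

### Part (d)

Given an enumerated infinite subset $I=\{i_1,i_2,\dots\}$ of $J$, let $g_m$ be the permutation that exchanges $i_r$ and $i_{r+2^{m-1}}$ for $1\le r\le2^{m-1}$. Any two elements $A,B\in\mathrm{CAR}(J)$ lie in $\mathrm{CAR}(I)$ for some such $I$. For such an $I$, consider

$$
\lim_{m\to\infty}\varphi\bigl(\alpha_{g_m}(A)B\bigr)
\qquad\text{and}\qquad
\lim_{K\uparrow J}\frac1{|K|!}\sum_{g\in\mathbb P_K}\varphi\bigl(\alpha_g(A)B\bigr),\tag{4}
$$

where $K$ runs over the finite subsets of $J$.

Following [5], the state $\varphi$ is *strongly clustering* if, for all $A,B$, the first limit equals $\varphi(A)\varphi(B)$ for some such $I$. (When $J=\mathbb N$, one takes $I=\mathbb N$ in its usual order.) It is *weakly clustering* if the second limit equals $\varphi(A)\varphi(B)$ for all $A,B$.

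We claim that, for every $\varphi\in\mathcal S$ and every such $I$, both limits exist and equal

$$
\int_0^1\varphi_t(A)\,\varphi_t(B)\,d\mu_\varphi(t).\tag{5}
$$

All the expressions are bilinear and bounded by $\|A\|\|B\|$. We may therefore take $A$ and $B$ to be monomials with sites in a finite set $F\subset I$.

If $g(F)\cap F=\emptyset$, then $\alpha_g(A)B$ is a monomial, and (1) gives $\varphi_t(\alpha_g(A)B)=\varphi_t(A)\varphi_t(B)$. By (a), $\varphi(\alpha_g(A)B)$ then equals (5). The condition $g(F)\cap F=\emptyset$ holds for $g=g_m$ when $m$ is large. For $K\supset F$, it fails for a fraction at most $|F|^2/|K|$ of the elements of $\mathbb P_K$. This proves the claim.

If $\mu_\varphi$ is a point mass, then (5) equals $\varphi(A)\varphi(B)$, so $\varphi$ has both clustering properties. Conversely, either property applied to $A=B=n(1)$ gives

$$
\int t^2\,d\mu_\varphi=\Bigl(\int t\,d\mu_\varphi\Bigr)^2,
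$$

so $\mu_\varphi$ is a point mass. By (b), this proves (d). ∎

## 5. Two by-products

The proof of the theorem is complete. The same computation gives two further results.

The first strengthens the remaining part of [5, Theorem 4.1], asymptotic abelianness in average, to a statement in norm. For a finite nonempty $K\subset J$, let $x[K]$ be the average of the letter $x$ over $K$, and put

$$
M_K(A)=\frac1{|K|!}\sum_{g\in\mathbb P_K}\alpha_g(A),\qquad \widehat A(t)=\varphi_t(A).
$$

**Proposition 1.** *For all $A,B\in\mathrm{CAR}(J)$, as $K\uparrow J$,*

$$
\bigl\|M_K(A)-\widehat A(n[K])\bigr\|\to0
\qquad\text{and}\qquad
\|M_K(A)B-BM_K(A)\|\to0 .
$$

*Proof.* Both $A\mapsto M_K(A)$ and $A\mapsto\widehat A(n[K])$ are linear contractions. So we may take $A$ to be a monomial $x_1(j_1)\cdots x_k(j_k)$, and $K$ large enough to contain its sites. Then $M_K(A)$ is the average of $x_1(i_1)\cdots x_k(i_k)$ over distinct $i_1,\dots,i_k\in K$. The count behind (2) gives

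$$
\|M_K(A)-x_1[K]\cdots x_k[K]\|\le k^2/|K|.
$$

If $A$ is diagonal, the product of averages is $n[K]^k=\widehat A(n[K])$. Otherwise it has norm at most $|K|^{-1/2}$ by (3), and $\widehat A=0$. This proves the first limit.

The commutator of $n[K]$ with any $a(j)$ or $a^*(j)$ has norm at most $1/|K|$. By density, its commutator with any fixed $B$ tends to zero, and the same follows for $n[K]^k$. This proves the second limit. ∎

The second is a short proof of the fermionic Ryll-Nardzewski theorem. It was obtained in [4] by passing to a group action on the CAR algebra over the dyadic rationals. For $J=\mathbb N$ or $\mathbb Z$, a state is *spreadable* if it is invariant under the endomorphism $a(j)\mapsto a(h(j))$ for every strictly increasing $h:J\to J$.

**Proposition 2** (Crismale–Del Vecchio–Rossi [4]). *Every spreadable state is symmetric.*

*Proof.* Let $\varphi$ be spreadable. For fixed letters, the value $\varphi(x_1(j_1)\cdots x_k(j_k))$ is the same for all $j_1<\dots<j_k$, because each such tuple is the image of $(1,\dots,k)$ under a strictly increasing map. Average each $j_r$ over the block $\{(r-1)N+1,\dots,rN\}$. If some letter is $a$ or $a^*$, then (3) bounds the modulus of the common value by $N^{-1/2}$ for every $N$, so the value is zero.

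Every monomial equals, up to sign, one with increasing sites. Thus $\varphi$ vanishes on all non-diagonal monomials. Since the $n(j)$ commute, its value on a diagonal monomial depends only on the length. Hence $\varphi$ is symmetric. ∎
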